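# The probability that random mappings commute

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the $r$-tuples of pairwise commuting mappings from $[n]=\{1,\dots,n\}$ to itself. For every fixed $r\ge2$ we obtain an explicit asymptotic equivalent. In particular, $r$ independent uniform mappings commute with probability $\big((1+o(1))/(e\log n)\big)^{rn}$. The case $r=2$ answers a question of Steinberg.

We also determine the structure of a typical commuting tuple, for which there are three regimes. For $r\ge4$, all products of two of the mappings are constant. For $r=3$, their squares are not constant, but all products of three are. For $r=2$, no iterate of either mapping is constant, and their product is constant outside a Poisson number of points, with mean asymptotic to $\log^2n$. This description yields a linear-time, asymptotically uniform sampler.

## 1 Introduction

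The probability that two random elements commute is a classical invariant of a finite algebraic structure. It is known for permutations [7] and for matrices over a finite field [8]. Here we determine its asymptotics for the monoid of all mappings of $[n]$.

Let $N=N_r(n)$ be the number of tuples $F=(f_1,\dots,f_r)$ of mappings $[n]\to[n]$ such that $f_if_j=f_jf_i$ for all $i,j$. The commuting probability is $p_r(n)=N_r(n)/n^{rn}$.

### The frame of a tuple of mappings

We view $F$ as a table, with *row* $F(x)=(f_1(x),\dots,f_r(x))$ and with *entry* $(x,j)$ equal to $f_j(x)$.

A *frame* $\mathcal A=(z;A_1,\dots,A_r)$ consists of a point $z$ and subsets $A_i$ of $X=[n]\setminus\{z\}$. The tuple $F$ *has frame* $\mathcal A$ if $f_i^{-1}(z)\setminus\{z\}=A_i$ for every $i$. We put
$$S_j=\bigcap_{i\ne j}A_i,\qquad W(\mathcal A)=\prod_{j=1}^r|S_j|^{\,n-1-|A_j|},$$
and call $W(\mathcal A)$ the *weight* of the frame. A point $x\in X$ is *exceptional* if $f_j(x)\notin S_j\cup\{z\}$ for some $j$. The tuple is *flat with sink $z$* if $f_if_j$ is constant and equal to $z$ for all $i\neq j$. Flat tuples commute, and they are easy to count.

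**Lemma 1.** *There are $W(\mathcal A)$ flat tuples with sink $z$ and frame $\mathcal A$. Consequently*
$$N\ \ge\ \sum_{\mathcal A}W(\mathcal A)\ \ge\ \Big(\frac{n}{e\log n}\Big)^{rn}e^{-o(n)}.\tag{1}$$

*Proof.* If $F$ is flat, then $f_i(z)=f_if_jf_i(z)=z$, where $j\ne i$. Hence $F$ is flat with sink $z$ if and only if $F(z)=(z,\dots,z)$ and no point is exceptional. This leaves $|S_j|$ choices for each entry $(x,j)$ with $x\in X\setminus A_j$. For the last inequality, take all the $A_i$ equal to one set of size $\lfloor n/\log n\rfloor$. ∎

### Objectives and motivations

Steinberg [15] asked for the probability that two random mappings commute, and in particular for its asymptotic behaviour. We answer this question up to a factor $1+o(1)$, for any fixed number of mappings.

These numbers have other interpretations. The ratio $N_2(n)/n^n$ is the expected size of the centralizer of a random mapping. The number $N_r(n)$ counts the transition tables of commutative deterministic automata with $n$ states and $r$ letters. Commuting tuples are too rare to be found by naive rejection, so generating them requires some knowledge of their structure.

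### Conventions

The integer $r\ge2$ is fixed, $n\to\infty$, and implied constants depend only on $r$. We write $\ell=\log n$ and $\kappa=n/\ell$. "With high probability" (whp) means with probability $1-o(1)$.

### Statement of the main results

Let $\omega=\omega_r(n)$ be the positive solution of
$$\omega(1+\omega)e^\omega=n\quad(r=2),\qquad\qquad \omega^{1/r}(1+\omega)e^\omega=n\quad(r\ge3),$$
and let $k=n/(1+\omega)$. Then $\omega\sim\ell$ and $k\sim\kappa$.

**Theorem 2 (pairs).** *Let $\lambda=\omega^4/(1+\omega)^2$. Then*
$$p_2(n)\ \sim\ \frac{\omega\,e^{\lambda}}{n}\left(\frac{e^{-\omega/(1+\omega)}}{\omega}\right)^{2n}.$$
*For a uniform commuting pair, the number of points where $f_1f_2$ differs from its most frequent value is within total variation distance $o(1)$ of $\mathrm{Poisson}(\lambda)$. Whp, no iterate of $f_1$ or of $f_2$ is constant.*

**Theorem 3 (three or more mappings).** *Let $r\ge3$. Put $c_3=\exp(3\omega^{2/3})$, and $c_r=1$ for $r\ge4$. Then*
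$$p_r(n)\ \sim\ \frac{c_r\,n}{\sqrt r\,\omega^{3/2}}\left(\frac{e^{-r\omega/(1+\omega)}}{\omega(1+\omega)^{r-1}}\right)^{n}.$$
*A uniform commuting tuple is flat whp. Moreover, whp:*

- *if $r\ge4$, every $f_j^2$ is constant;*
- *if $r=3$, no $f_j^2$ is constant and every $f_j^3$ is constant.*

For the next statement, operations on real numbers have unit cost. So does drawing a uniform integer, a Gaussian variable or a Poisson variable.

**Corollary 4.** *For each $r\ge2$, one can generate in time $O(n)$ a commuting $r$-tuple whose law is within total variation distance $o(1)$ of the uniform law.*

### Methods

We describe a tuple by its few large fibres first, and then compare the remaining entries with independent choices. The difficulty is that the constraint on row $x$ refers to the rows $f_j(x)$, so the constraints are circular. We handle this in two stages.

1. We reveal the rows in a random order, an idea from Radhakrishnan's proof of Brégman's theorem [14]. Together with the Cauchy–Schwarz inequality, this shows that almost every commuting tuple has at most $n/\ell^{r+5}$ exceptional points.
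2. Once the exceptional points are few, we can account for each circular dependency separately. This lowers their number to $\ell^{r+5}$, which is small enough for a direct count.

### Related work

Erdős and Turán [7] showed that the number of commuting pairs of permutations of $[n]$ is $n!$ times the number of partitions of $n$. For tuples of permutations, see [3] for the generating function and [2] for asymptotics.

For arbitrary mappings, the centralizer of a given mapping is described in [6, 10]. Holloway and Shattuck [12] studied the enumeration of commuting pairs, and small values are tabulated in [13]. Alekseyev [1] recently obtained exact counts for several other identities between two mappings.

Cameron et al. [4] proved that the largest semigroups of mappings in which all products coincide have $\max_t t^{n-t}$ elements. Choosing $r$ mappings from such a semigroup already gives the lower bound in (1), so that bound is not new. We are not aware of an earlier matching upper bound, even up to a factor $e^{O(n)}$, or of an asymptotic equivalent for any $r\geq 2$.

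### Plan of the article

Sections 2 and 3 carry out the two stages above. Sections 4 and 5 prove Theorems 2 and 3, and Section 6 gives the samplers. Two applications of Laplace's method are in the appendix.

## 2 Approximate structure of commuting tuples

Call a frame *balanced* if all the $|A_i|$ and all the $|S_j|$ lie in $[0.99\kappa,1.01\kappa]$. Put $K=\ell^{r+5}$. This section proves the following.

**Proposition 5.** *All but $o(N)$ commuting tuples have a balanced frame with at most $n/K$ exceptional points.*

### 2.1 Heavy values and skeletons

Set $a=r+7$, $\eta=n\ell^{-a}$ and $D=n\ell^{-3ar-1}$. A value $w$ is *heavy* if $|f_i^{-1}(w)|>D$ for some $i$. The set $H$ of heavy values has size at most $rn/D=\ell^{O(1)}$.

The *skeleton* of $F$ consists of $H$, the rows $F(x)$ for $x\in H$, and the positions and values of all entries with value in $H$. The other entries are *open*. Let $O_x$ be the set of indices $j$ such that $(x,j)$ is open.

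The skeleton determines the numbers $h_j=|f_j^{-1}(H)|$. For each $j$ it also determines the disjoint *$j$-classes*
$$\Gamma_j(\mathbf w)=\{u: f_i(u)=w_i\text{ for all }i\ne j\},\qquad \mathbf w\in H^{[r]\setminus\{j\}}.$$
Let $\rho_j=\big(\sum_{\mathbf w}|\Gamma_j(\mathbf w)|^2\big)^{1/2}$. Then
$$\rho_j\le\sum_{\mathbf w}|\Gamma_j(\mathbf w)|\le h_i\qquad(i\ne j).\tag{2}$$
A point $x$ is *light* if $f_if_j(x)\notin H$ for some $j\in O_x$ and some $i\ne j$.

### 2.2 The number of tuples with a given skeleton

We bound separately the choices for non-light and for light rows.

**Lemma 6.** *In a commuting tuple, the row of a non-light point $x$ belongs to a list that depends only on $x$ and the skeleton, and that has size at most $\prod_{j\in O_x}\rho_j$. If each $f_j(x)$, $j\in O_x$, is restricted to a given family of $j$-classes, the bound holds with $\rho_j$ computed over that family only.*

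*Proof.* Assume $O_x\ne\emptyset$, so that $x\notin H$. For $j\in O_x$ and $i\neq j$, put $w_{ij}=f_if_j(x)\in H$. Then $f_j(x)\in\Gamma_j((w_{ij})_i)$. If $i\notin O_x$, then $f_i(x)\in H$, and the skeleton gives $w_{ij}=f_j(f_i(x))$. If $i\in O_x$, then $w_{ij}=w_{ji}$. The number of possible rows is therefore at most
$$\sum_{(w_{ij})_{i<j,\ i,j\in O_x}}\ \prod_{j\in O_x}\big|\Gamma_j((w_{ij})_i)\big|.$$
Each summation variable occurs in exactly two factors. Applying Cauchy–Schwarz to one variable at a time bounds the sum by the product of the $\ell^2$ norms of the factors. (This is a case of Finner's inequality [9].) The restricted version has the same proof. ∎

**Lemma 7.** *Fix a skeleton, a set $Y$ of points with $O_x\ne\emptyset$, and all rows outside $Y$. At most $\prod_{x\in Y}\eta^{|O_x|}$ commuting tuples agree with these data and have all points of $Y$ light.*

*Proof.* For such a tuple $F$ and $x\in Y$, take the lexicographically first pair $(i,j)$ witnessing that $x$ is light. Put $u=f_j(x)$ and $v=f_i(x)$. Given an ordering $\pi$ of $Y$, call $x$ *cheap* if neither $u$ nor $v$ is a point of $Y$ that comes strictly after $x$. Let $C(F,\pi)$ be the set of cheap points. For uniform $\pi$, each point is cheap with probability at least $1/3$.

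Fix $\pi$ and reveal the rows in this order. Consider a cheap point $x$ with witness $(i,j)$.

- If $v=x$, then $(x,i)$ is an open entry with a prescribed value. There are at most $n^{|O_x|-1}$ such rows.
- If $v\ne x$, choose the open entries other than $(x,j)$. This determines $v$, whose row is known, and hence $w=f_j(v)\notin H$. Now $u$ is either $x$ or one of the at most $D$ points with known row and $f_i(u)=w$.

So a cheap row has at most $\theta n^{|O_x|}$ possibilities, where $\theta=r^2(D+2)/n<1$. Summing over the possible sets of cheap points gives
$$\sum_F\theta^{-|C(F,\pi)|}\le2^{|Y|}\prod_{x\in Y}n^{|O_x|}.$$
Average over $\pi$. By Jensen's inequality, each $F$ contributes at least $\theta^{-|Y|/3}$. The number of tuples is thus at most $\prod_{x\in Y}2\theta^{1/3}n^{|O_x|}$. This suffices, because $2\theta^{1/3}\le\ell^{-ar}$ for large $n$. ∎

We sum over the set of light points, choosing the other rows first. The number of commuting tuples with a given skeleton is then at most
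$$\prod_{x:\,O_x\ne\emptyset}\Big(\prod_{j\in O_x}\rho_j+\eta^{|O_x|}\Big)\ \le\ \prod_{j=1}^r(\rho_j+\eta)^{n-h_j}.\tag{3}$$

### 2.3 Proof of Proposition 5

Let $\varepsilon=1/(400r^2)$. Each of the three steps discards $o(N)$ tuples.

**Step 1: each mapping has one dominant fibre.** The number of skeletons with $\sum_jh_j=h$ is at most $e^{\ell^{O(1)}}\binom{rn}h\ell^{O(h)}$. By (3), those with $h>n/\sqrt\ell$ account for at most $n^{rn}e^{-\Omega(n\sqrt\ell)}$ tuples. This is $o(N)$ by (1).

There are $e^{o(n)}$ skeletons with $h\le n/\sqrt\ell$. For these, put $\xi_j=(h_j+\eta)/\kappa$ and $\zeta_j=(\rho_j+\eta)/\kappa$. Since $\eta^{-h}=e^{-nh/\kappa+o(n)}$, the bound (3) is at most
$$\kappa^{rn}e^{o(n)}\Big(\prod_{j=1}^r\frac{\zeta_j}{\xi_{j+1}}\cdot\xi_je^{-\xi_j}\Big)^n,$$
with indices modulo $r$. Each ratio $\zeta_j/\xi_{j+1}$ is at most $1$ by (2). Also $\xi e^{-\xi}\le1/e$, and this function stays bounded away from $1/e$ when $\xi$ stays bounded away from $1$. Comparing with (1), we lose only $Ne^{-\Omega(n)}$ tuples by assuming that all $h_j$ and $\rho_j$ lie in $[(1-\varepsilon)\kappa,(1+\varepsilon)\kappa]$.

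The largest $j$-class then has size at least $\rho_j^2/h_{j+1}\ge(1-3\varepsilon)\kappa$. Hence each $f_i$ has a fibre $P_i=f_i^{-1}(z_i)$, with $z_i\in H$, of size at least $(1-3\varepsilon)\kappa$. This fibre is unique because $h_i\le(1+\varepsilon)\kappa$. So the largest $j$-class is $T_j=\bigcap_{i\ne j}P_i$.

Put $M=\sum_i(h_i-|P_i|)\le4r\varepsilon\kappa$. The $j$-classes other than $T_j$ contain at most $M$ points in total. Therefore
$$\rho_j\le\sqrt{|T_j|^2+M^2}\le|T_j|+4r\varepsilon M.\tag{4}$$

**Step 2: the other heavy fibres are small.** For $P=(P_1,\dots,P_r)$, let $W'(P)=\prod_j|T_j|^{n-|P_j|}$. Since $|T_j|\ge\kappa/2$, this is at most $n^{O(1)}$ times the weight of the frame $(1;P_1\setminus\{1\},\dots,P_r\setminus\{1\})$. Each frame arises from at most $2^r$ choices of $P$, so (1) gives
$$\sum_PW'(P)\le n^{O(1)}N.\tag{5}$$

By (3) and (4), one skeleton accounts for at most
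$$W'(P)\,(\kappa/2)^{-M}\,n^{8r^2\varepsilon M+2r\eta}$$
tuples. The number of skeletons with given $P$ and $M$ is at most
$$e^{\ell^{O(1)}}\binom{rn}M\ell^{O(M)}=n^{o(\eta+M)},$$
because $\binom{rn}M\le(1+\eta/n)^{rn}(n/\eta)^M\le e^{r\eta}\ell^{aM}$. Together these skeletons account for at most $W'(P)n^{3r\eta-M/2}$ tuples. By (5), we may assume that $M\le8r\eta$.

**Step 3: few rows leave the dominant classes.** Call $x$ *deviant* if $f_j(x)\notin T_j$ for some $j\in O_x$. Count each tuple with a factor $2$ for every deviant point. By Lemma 6, there are at most $M^{|I|}\prod_{j\in O_x\setminus I}|T_j|$ non-light rows for which $I$ is the set of $j\in O_x$ with $f_j(x)\notin T_j$. Using also Lemma 7, the factor of $x$ in (3) can be replaced by
$$\prod_{j\in O_x}|T_j|+2\sum_{\emptyset\ne I\subseteq O_x}M^{|I|}\prod_{j\in O_x\setminus I}|T_j|+2\eta^{|O_x|}\ \le\ \prod_{j\in O_x}\big(|T_j|+2M+2\eta\big).$$
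The weighted count is thus at most $W'(P)n^{O(\eta)}$ for one skeleton, and at most $n^{O(\eta)}N$ over all remaining skeletons. Hence only $o(N)$ of these tuples have more than $\ell^2\eta/2$ deviant points.

Every remaining tuple has a non-deviant point $x$ with all entries open, since $h+|H|+\ell^2\eta<n$. Then $z_i=f_if_j(x)=f_jf_i(x)=z_j$ for $i\neq j$. Let $z$ be this common value. The frame at $z$ has $A_i=P_i\setminus\{z\}$ and $S_j=T_j\setminus\{z\}$, so it is balanced. An exceptional point is deviant, or lies in $H$, or has an entry in $H\setminus\{z\}$. There are at most $\ell^2\eta/2+|H|+M\le n/K$ such points. ∎

## 3 The number of exceptional points

Fix a balanced frame $\mathcal A$ and write $W=W(\mathcal A)$. All estimates in this section are uniform in $\mathcal A$. For $x\in X$, let $J_x=\{j:x\notin A_j\}$.

We specify a commuting tuple with this frame in four steps:

1. the row $F(z)$;
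2. the set $E$ of exceptional points, of size $s$;
3. the *background*, meaning the rows of $X\setminus E$;
4. the *completion*, meaning the rows of $E$.

The number of backgrounds is
$$W\Big/\prod_{x\in E}\prod_{j\in J_x}|S_j|.\tag{6}$$
In a uniform background, the entries $(x,j)$ with $j\in J_x$ are independent, and $(x,j)$ is uniform in $S_j$.

### 3.1 Fibres of a random background

Let $s\ge1$. Column $j$ of a background is *tame* if the fibres $\{x\in X\setminus E:f_j(x)=w\}$, $w\ne z$, that have more than $\ell^2$ elements contain at most $s\ell^2$ points in total. A background is tame if all its columns are.

**Lemma 8.** *A uniform background is tame with probability at least $1-e^{-s\ell^2}$. The tuples with $s\ge1$ whose background is not tame number $o(W)$.*

*Proof.* Suppose these fibres contain $m>s\ell^2$ points in column $j$. Then some set of $\lfloor m/\ell^2\rfloor$ values receives $m$ of the independent entries. This has probability at most
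$$n^{m/\ell^2}\binom nm\Big(\frac m{\ell^2|S_j|}\Big)^m\le(6/\ell)^m.$$
Summing over $m$ and $j$ proves the first claim. The second follows from $\sum_{s\ge1}n^{r+s+rs}e^{-s\ell^2}=o(1)$. ∎

Fix $F(z)$, $E$ and a tame background. Every fibre $f_j^{-1}(w)$ with $w\ne z$ has at most $\Delta=s\ell^2+1$ points outside $E$, counting $z$. Put
$$Q=\max_{i\ne j}\ \#\{(u,v)\in(X\setminus E)^2: f_i(u)=f_j(v)\ne z\}.$$
Separating the values over which both fibres exceed $\ell^2$, we get $Q\le2n\ell^2+s^2\ell^4$.

### 3.2 The number of completions

Let $E_0$ be the union of the sets $A_i\setminus A_j$ over all $i\ne j$ with $f_j(z)\ne z$. It depends only on $\mathcal A$ and $F(z)$. For $x$ in such a set $A_i\setminus A_j$, we have $f_i(f_j(x))=f_j(z)\ne z$. So $x$ is exceptional, and its row has at most $(s+\Delta)n^{|J_x|-1}$ possibilities.

Let $E_1=E\setminus E_0$. For $x\in E_1$, there are $j\in J_x$ and $i\ne j$ with $f_j(x)\notin A_i$, so that $f_if_j(x)\ne z$. Moreover $i\in J_x$, since otherwise $f_j(z)\ne z$ and $x\in E_0$. Thus every $x\in E_1$ has two indices $i,j\in J_x$ with
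$$u=f_j(x)\in X,\qquad v=f_i(x)\in X,\qquad f_i(u)=f_j(v)\ne z.\tag{7}$$

**Lemma 9.** *With $\Lambda=n$, the number of completions is at most*
$$\Big(\prod_{x\in E}n^{|J_x|}\Big)\Big(\frac{s+\Delta}n\Big)^{|E_0|}\left(\binom r2\frac{Q+s^2+4s\Delta+2\Lambda}{n^2}\right)^{|E_1|}.$$
*If $r=2$, we may instead take for $\Lambda$ any bound on the number of points lying on cycles of $f_j$ contained in $X\setminus E$, valid for $j=1,2$.*

*Proof.* Choose the rows of $E_0$. For each $x\in E_1$, choose the pair $\{i,j\}$, the other $|J_x|-2$ free entries, and which of $u,v$ lie in $E$. If neither does, $(u,v)$ has at most $Q$ possibilities. If both do, it has at most $s^2$.

Let $E'$ be the set of remaining points. For each of them there are two symmetric cases, and we name the indices so that $u\in E$ and $v\notin E$. Choose the map $\varphi\colon E'\to E$ given by $\varphi(x)=u$.

Only the entries $(x,i)$ with $x\in E'$ are now missing. Say that $(x,i)$ *waits for* $(\varphi(x),i)$. By (7), an entry has at most $\Delta$ possibilities once the entry it waits for is known. In each cycle of waiting entries, choose one entry directly, in at most $\Lambda$ ways. All the others can then be filled in successively.

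Distinct waiting cycles come from distinct cycles of $\varphi$. So the choice of $\varphi$ and of the missing entries contributes at most
$$\Delta^{|E'|}\sum_\varphi(1+\Lambda/\Delta)^{\mathrm{cyc}(\varphi)}\le\Delta^{|E'|}\sum_{Y\subseteq E'}(s+\Lambda/\Delta)^{|Y|}s^{|E'|-|Y|}=(2s\Delta+\Lambda)^{|E'|}.$$
Here $Y$ is the set of cyclic points of $\varphi$, and we used $\sum_{\pi\in\mathfrak S_m}y^{\mathrm{cyc}(\pi)}=y(y+1)\cdots(y+m-1)$. Summing over the cases gives the bound.

If $r=2$, a waiting cycle has the form $(x_1,i),\dots,(x_q,i)$ with $x_{p+1}=f_j(x_p)$ cyclically, where $j$ is the other index. Its values $v_p=f_i(x_p)$ lie in $X\setminus E$ and satisfy $f_j(v_p)=v_{p+1}$. So they lie on a cycle of $f_j$ in $X\setminus E$. ∎

### 3.3 Reduction to polylogarithmically many exceptional points

Let $N(\mathcal A)$ be the number of commuting tuples with frame $\mathcal A$ and at most $K$ exceptional points.

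**Proposition 10.** *We have $N\sim\sum_{\mathcal A\text{ balanced}}N(\mathcal A)$. Moreover, for every balanced frame,*
$$W(\mathcal A)\le N(\mathcal A)\le\exp(\ell^{r+7})\,W(\mathcal A).\tag{8}$$

*Proof.* Given $F(z)$ and $s$, there are at most $n^{|E_1|}/|E_1|!\le e^s(n/s)^{|E_1|}$ choices of $E_1$. Combine this with (6), Lemma 9 and $n/|S_j|\le2\ell$. The number of tuples with $s$ exceptional points and a tame background is at most
$$W\,n^r\Big[O(\ell^{r+4})\Big(\frac1s+\frac sn\Big)\Big]^s.$$
For $K<s\le n/K$ the bracket is $O(1/\ell)$, so these terms sum to $o(W)$. By Lemma 8, Proposition 5 and (1), all but $o(N)$ commuting tuples are counted in some $N(\mathcal A)$. No tuple is counted twice, because $z$ is the value of $f_1f_2$ at all but $o(n)$ points.

The lower bound in (8) is Lemma 1. The upper bound follows from $N(\mathcal A)\le W\sum_{s\le K}n^{r+s+rs}$. ∎

## 4 Commuting pairs

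In this section $r=2$, so $S_1=A_2$ and $S_2=A_1$. Write $\alpha=|A_1|$, $\beta=|A_2|$ and $\gamma=|A_1\cap A_2|$. The following estimate is proved in Appendix A.1.

**Lemma 11.** *The total weight $Z$ of the balanced frames satisfies*
$$Z\sim\frac\omega n\Big(\frac{n\,e^{-\omega/(1+\omega)}}\omega\Big)^{2n}.$$
*For a balanced frame drawn with probability $W(\mathcal A)/Z$, the pair $(\alpha,\beta)$ satisfies a Gaussian local limit law with mean $(k,k)$ and covariance $(k^2/n)I$. The probability that $|\alpha-k|$ or $|\beta-k|$ exceeds $n^{2/3}$ is at most $e^{-n^{1/3}}$.*

We use Hoeffding's inequality [11] in the following form. A sum of at most $n$ independent variables in $[0,B]$ deviates from its mean by more than $\tau$ with probability at most $2\exp(-2\tau^2/(nB^2))$. The same holds for sampling without replacement.

*Proof of Theorem 2.* Call a frame *central* if $|\alpha-k|$, $|\beta-k|$ and $|\gamma-k^2/n|$ are all at most $n^{2/3}$. The weight depends only on $(\alpha,\beta)$. So, given these sizes, $\gamma$ is hypergeometric with mean $\alpha\beta/(n-1)$. By Lemma 11 and Hoeffding's inequality, the non-central balanced frames have total weight $Ze^{-\Omega(n^{1/3})}$. By (8) they are negligible.

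Fix a central frame. Both $A_1\setminus A_2$ and $A_2\setminus A_1$ have more than $K$ points. Since $E_0\subseteq E$, this forces $F(z)=(z,z)$. By (7), $E$ is then a subset of $X\setminus(A_1\cup A_2)$. That set has size
$$m=n-1-\alpha-\beta+\gamma=\mu+O(n^{2/3}),\qquad\text{where }\mu=(n-k)^2/n.$$

Fix $E$ with $1\le s\le K$. Call a background *good* if:

- it is tame;
- $|Q-\mu|\le n^{3/4}$;
- each $f_j$ has at most $n^{3/4}$ points on cycles contained in $X\setminus E$.

We claim that a uniform background is tame but not good with probability at most $e^{-n^{1/4}}$.

For the condition on $Q$, let $\deg(w)=\#\{u\in X\setminus E:f_1(u)=w\}$. The sum $L=\sum_{w\in A_1}\deg(w)$ is binomial with parameters $n-1-\alpha-s$ and $\gamma/\beta$. Given a tame first column,
$$Q=\sum_{v\in X\setminus(E\cup A_2)}\deg(f_2(v))$$
is a sum of independent variables in $[0,\Delta]$, with mean $(n-1-\beta-s)L/\alpha$. Here $\Delta=\ell^{O(1)}$. Apply Hoeffding's inequality to both sums with $\tau=n^{2/3}$. On tame backgrounds we get $Q=\mu+O(n^{2/3}\ell^2)$, outside an event of probability $\exp(-n^{1/3}/\ell^{O(1)})$.

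For the cycles, suppose $f_1$ has exactly $q$ points on cycles in $X\setminus E$. They form a subset of $A_2$ that $f_1$ permutes. This has probability at most $\binom\beta q q!\,\beta^{-q}\le e^{-q(q-1)/(2n)}$. Summing over $q>n^{3/4}$, and doing the same for $f_2$, proves the claim.

By the claim, Lemma 8 and the crude count used for (8), backgrounds that are not good account for $o(W)$ tuples. A proportion $1-o(1)$ of the $W/(\alpha\beta)^s$ backgrounds is good.

Consider a good background. Lemma 9, with $\Lambda=n^{3/4}$, allows at most $(Q+O(n^{3/4}))^s$ completions. Conversely, give each $x\in E$ any of the $Q$ pairs $(u,v)$ as $(f_2(x),f_1(x))$. The result commutes and has exceptional set $E$, since both products equal $z$ outside $E$. The number of completions is therefore $(1+o(1))\mu^s$, uniformly in $s\le K$.

As $n-k=\omega k$, we have $m\mu/(\alpha\beta)=\lambda(1+O(n^{-1/4}))$. Also $\lambda\sim\ell^2=o(K)$. Hence
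$$\frac{N(\mathcal A)}{W(\mathcal A)}\sim\sum_{s\le K}\binom ms\Big(\frac\mu{\alpha\beta}\Big)^s\sim\sum_{s\le K}\frac{\lambda^s}{s!}\sim e^\lambda.\tag{9}$$
Thus $N\sim e^\lambda Z$, which is the stated formula. The estimates in (9) hold term by term, and $E=\{x:f_1f_2(x)\ne z\}$. This gives the Poisson law.

Finally, in a uniform background $f_1$ maps $A_2\setminus A_1$ uniformly into $A_2$. By Cayley's formula for rooted forests, it has no cycle there with probability $\gamma/\beta=o(1)$. All good backgrounds have asymptotically the same number of completions. So whp $f_1$ has a cycle other than $\{z\}$, and none of its iterates is constant. The same holds for $f_2$. ∎

## 5 Commuting $r$-tuples for $r\ge3$

For a frame, put
$$S=\bigcap_iA_i,\qquad V=\Big(\bigcup_iA_i\Big)\setminus S,\qquad t=|S|,\qquad d_j=|S_j\setminus S|.$$
We have $S=S_1\cap S_2$ and $S_1,S_2\subseteq A_3$. So every balanced frame satisfies $|t-\kappa|\le0.03\kappa$. Define
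$$G(y)=\sum_{\mathcal A:\ |t-\kappa|\le0.03\kappa}y^{|V|}\,W(\mathcal A),\qquad\nu=\omega^{1-1/r}k^{3-r}.$$
Thus $\nu=\omega^{2/3}$ for $r=3$, and $\nu\to0$ for $r\ge4$. The next lemma is proved in Appendix A.2.

**Lemma 12.** *Uniformly for $0<y\le2$,*
$$G(y)\sim\frac{n\,e^{r(y-1)\omega+ry\nu}}{\sqrt r\,\omega^{3/2}}\left(\frac{n^re^{-r\omega/(1+\omega)}}{\omega(1+\omega)^{r-1}}\right)^n.$$
*For a frame drawn with probability $W(\mathcal A)/G(1)$, the law of $(t,d_1,\dots,d_r)$ is within total variation distance $o(1)$ of a product law. In that law, $t$ is a rounded Gaussian with mean $k$ and variance $k^2/(rn)$, and each $d_j$ is $\mathrm{Poisson}(\nu)$.*

*Proof of Theorem 3.* Lemma 12 gives $G(y)=G(1)\,n^{r(y-1)+o(1)}$. Taking $y=2$, the frames with $|V|>\ell^{r+8}$ have total weight at most $2^{-\ell^{r+8}}n^{O(1)}G(1)$. By (8), their contribution to Proposition 10 is $o(G(1))$. Frames with $t\sim k$ and $|V|\le\ell^{r+8}$ are balanced. So the balanced frames with $|V|\le\ell^{r+8}$ have total weight $(1-o(1))G(1)$.

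Fix such a frame, together with $F(z)$, a set $E$ with $1\le s\le K$, and a tame background. We improve on Lemma 9 by using a third mapping. Let $x\in E_1$, with $u,v$ as in (7). Neither $u$ nor $v$ lies in $S$. There are two cases.

- Both lie in $E\cup V$. Then the row of $x$ has at most $\ell^{O(1)}n^{|J_x|-2}$ possibilities.
- One of them, say $u=f_j(x)$, lies outside $E\cup V$. Its row belongs to the background and has no entry equal to $z$. Once $u$ is chosen, the relation $f_j(f_q(x))=f_q(u)\ne z$ leaves at most $s+\Delta$ values for $f_q(x)$, for every $q\neq j$. So the row of $x$ has at most $n\ell^{O(1)}$ possibilities.

Now divide by the factor $\prod_{j\in J_x}|S_j|$ from (6). An exceptional point outside $V$ has $J_x=[r]$. Since $r\ge3$, it contributes at most $\ell^{O(1)}/n^2$. An exceptional point of $V$ contributes at most $\ell^{O(1)}/n$. This includes the points of $E_0\subseteq V$, by the bound at the start of Section 3.2.

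Sum over $E\supseteq E_0$. For a given $F(z)$, the number of tuples with $E=\emptyset$ or with a tame background is at most
$$W\Big(\frac{\ell^{O(1)}}n\Big)^{|E_0|}\Big(1+\frac{\ell^{O(1)}}{n^2}\Big)^n\Big(1+\frac{\ell^{O(1)}}n\Big)^{|V|}\le(1+o(1))\,W\,n^{-|E_0|/2}.$$

Commutation at any point of $S$ gives $f_i(z)=f_j(z)$ for all $i,j$. If this common value is $z$, then $E_0=\emptyset$. For each of the other $n-1$ values, $E_0=V$. With Lemma 8, we obtain
$$W(\mathcal A)\le N(\mathcal A)\le\big(1+o(1)+2n^{1-|V|/2}\big)W(\mathcal A).$$
Summed over the frames, the last term contributes at most $2nG(n^{-1/2})=n^{1-r+o(1)}G(1)$. Hence $N\sim G(1)$, which is the stated formula, and almost all commuting tuples are flat.

For $r\ge4$, whp all $d_j$ vanish. Then $f_j$ takes its values in $S\cup\{z\}$, so $f_j^2$ is constant.

For $r=3$, whp $1\le d_j\le\ell$. Given the frame, the values of $f_j$ on $X\setminus A_j$ are independent and uniform in $S_j$. Whp one of them lies in $S_j\setminus S$, so $f_j^2$ is not constant. With probability $1-O(\ell^2/k)$, the map $f_j$ sends $S_j\setminus S$ into $S$, so $f_j^3$ is constant. ∎

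## 6 Linear-time sampling

We now prove Corollary 4. Both procedures below run in time $O(n)$. If a step is impossible, they return $r$ copies of a constant mapping.

**Sampler for $r=2$.**

1. Draw independent rounded Gaussians $\alpha,\beta$ with mean $k$ and variance $k^2/n$. Draw $s$ from $\mathrm{Poisson}(\lambda)$, and treat $s>K$ as impossible.
2. Choose uniformly a frame with $|A_1|=\alpha$ and $|A_2|=\beta$, then an $s$-subset $E$ of $X\setminus(A_1\cup A_2)$, then a background. Set $F(z)=(z,z)$.
3. For each $x\in E$, choose $(f_2(x),f_1(x))$ uniformly among the $Q$ admissible pairs. To do so, first draw their common image with probability proportional to the product of its two fibre sizes.

Fix $B>0$. Consider a possible output with a central frame, a good background, and $|\alpha-k|,|\beta-k|\le Bk/\sqrt n$. By Lemma 11, it is produced with probability at least
$$(1+o(1))\,\frac WZ\cdot\frac{e^{-\lambda}\lambda^s}{s!\binom ms}\cdot\frac{(\alpha\beta)^s}W\cdot Q^{-s}=\frac{1+o(1)}N.$$
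By Section 4, the proportion of commuting pairs of this kind tends to $1$ as $n\to\infty$ and then $B\to\infty$. This proves the claim for $r=2$.

**Sampler for $r\ge3$.**

1. Draw $(t,d_1,\dots,d_r)$ from the product law of Lemma 12.
2. Choose uniformly $z$ and disjoint subsets $S,\ S_1\setminus S,\dots,S_r\setminus S$ of $X$ with these sizes. Set $f_i=z$ on $\{z\}\cup\bigcup_{j\ne i}S_j$.
3. For $x\in S_j\setminus S$, draw $f_j(x)$ uniformly in $S_j$. Draw every remaining entry $f_j(x)$ uniformly in $S_j\cup\{z\}$.

With probability $1-O(n/t^2)$, none of the remaining rows has $r-1$ or more entries equal to $z$. Conditionally on this event, the output is uniform among the flat tuples with parameters $(t,d_1,\dots,d_r)$. Lemma 12 and Theorem 3 complete the proof. ∎

## 7 Conclusion

We have found the asymptotic number and the typical structure of commuting $r$-tuples of mappings for every fixed $r\ge2$. Flat tuples account for almost all of them when $r\ge3$, but only for a proportion asymptotic to $e^{-\lambda}$ when $r=2$.

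The formulas are not precise for small $n$. At $n=20$, Theorem 2 gives about $5\cdot10^{32}$ pairs, while the true number is about $1.3\cdot10^{33}$ [13].

We leave open the case where $r$ grows with $n$, the enumeration up to relabeling, and exactly uniform sampling in expected polynomial time.

## A Total weight of the frames

Both estimates use Laplace's method for sums [5]. Write
$$\mathcal H(t)=n\log n-t\log t-(n-t)\log(n-t).$$
For $t=\Theta(\kappa)$, Stirling's formula gives uniformly
$$\binom{n-1}t\sim\binom nt\sim(2\pi t)^{-1/2}e^{\mathcal H(t)}.$$

### A.1 Proof of Lemma 11

The frames with sizes $\alpha,\beta\in[0.99\kappa,1.01\kappa]$ have total weight
$$n\binom{n-1}\alpha\binom{n-1}\beta\alpha^{n-1-\beta}\beta^{n-1-\alpha}\sim\frac{n\,e^{\Phi(\alpha,\beta)}}{2\pi(\alpha\beta)^{3/2}},$$
where
$$\Phi(\alpha,\beta)=\mathcal H(\alpha)+\mathcal H(\beta)+(n-\beta)\log\alpha+(n-\alpha)\log\beta.$$
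We have
$$\partial_\alpha\Phi=\log\frac{n-\alpha}\alpha+\frac{n-\beta}\alpha-\log\beta.$$
Since $n-k=\omega k$ and $k=\omega e^\omega$, the point $(k,k)$ is stationary, and
$$\Phi(k,k)=2n\Big(\log\frac n\omega-\frac\omega{1+\omega}\Big).$$

Throughout the square, the Hessian has diagonal entries $-(1+o(1))n/\alpha^2$ and $-(1+o(1))n/\beta^2$. Its off-diagonal entry is $-1/\alpha-1/\beta=o(n/k^2)$. Put
$$\tau^2=\frac n{k^2}\big((\alpha-k)^2+(\beta-k)^2\big).$$
Then $\Phi-\Phi(k,k)\le-\tau^2/3$ on the whole square, and $\Phi-\Phi(k,k)=-\tau^2/2+o(1)$ for bounded $\tau$. As $k/\sqrt n\to\infty$, dominated convergence gives
$$Z\sim\frac n{2\pi k^3}\cdot\frac{2\pi k^2}n\,e^{\Phi(k,k)}\sim\frac\omega n\,e^{\Phi(k,k)}.$$
The same two estimates give the local limit law and the tail bound. ∎

### A.2 Proof of Lemma 12

Put $n'=n-1-t$, $t_j=t+d_j$ and $d=\sum_jd_j$. Choose $z$, $S$ and the disjoint sets $S_j\setminus S$. A point of $S_j\setminus S$ contributes a factor $yt_j$ to $y^{|V|}W(\mathcal A)$. Each of the other $n'-d$ points belongs to at most $r-2$ of the sets $A_i$. Summed over these memberships, it contributes
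$$R=\prod_jt_j+y\sum_{\substack{I\subseteq[r]\\1\le|I|\le r-2}}\ \prod_{j\notin I}t_j=\Big(\prod_jt_j\Big)\Big(1+y\sum_j\frac1{t_j}+O(t^{-2})\Big).$$
The contribution of $(t,d_1,\dots,d_r)$ to $G(y)$ is therefore
$$n\binom{n-1}t\frac{n'!}{(n'-d)!}\,R^{n'-d}\prod_j\frac{(yt_j)^{d_j}}{d_j!}.$$

Use $t_j\le te^{d_j/t}$, $n'!/(n'-d)!\le (n')^{d}$ and $n/t^2=o(1)$. The contribution is at most
$$(1+o(1))\,B_t\,e^{ryn'/t}\prod_j\frac{(y\nu_t)^{d_j}}{d_j!},\tag{10}$$
where
$$B_t=n\binom{n-1}tt^{rn'},\qquad\nu_t=n't^{1-r}e^{n'/t}.$$
When all $d_j\le\ell$, the relative errors in these steps are $O(n\ell^2/t^2)=o(1)$. In that range (10) is an asymptotic equality.

Next, $B_t\sim nt^{-r}(2\pi t)^{-1/2}e^{\Psi(t)}$, where $\Psi(t)=\mathcal H(t)+r(n-t)\log t$. Since $k^r=\omega e^{r\omega}$,
$$\Psi'(k)=\log\omega+r\omega-r\log k=0.$$
Moreover,
$$\Psi''(t)\sim-\frac{rn}{t^2},\qquad\Psi(k)=n\log(1+\omega)+\frac{rn\omega^2}{1+\omega}.$$
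As in A.1, the weights $B_t$ satisfy a Gaussian local limit law with mean $k$ and variance $k^2/(rn)$, and
$$\sum_tB_t\sim nk^{-r}\sqrt{\frac k{rn}}\;e^{\Psi(k)}\sim\frac{n\,e^{-r\omega}}{\sqrt r\,\omega^{3/2}}\,e^{\Psi(k)}.$$
The terms with $|t-k|>n^{2/3}$ form a fraction at most $e^{-n^{1/3}}$ of this sum.

Summing (10) over the $d_j$ gives $(1+o(1))B_t\exp(ryn'/t+ry\nu_t)$. For $t\ge0.97\kappa$, the exponential factor is at most $\exp(n^{1/10})$. So the range $|t-k|>n^{2/3}$ remains negligible.

In the other range, $n'/t=\omega+o(1)$ and $\nu_t=\nu(1+O(n^{-1/4}))$. As $\nu=o(\ell)$, the terms with all $d_j\le\ell$ carry a proportion $1-o(1)$ of the sum. Hence
$$G(y)\sim e^{ry(\omega+\nu)}\sum_tB_t.$$
Substituting $e^{r\omega}=n^r/(\omega(1+\omega)^r)$ into $e^{\Psi(k)}$ gives the stated formula. The product law follows from (10) at $y=1$. ∎
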